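\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
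\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert_2}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\supp}{supp}

\title{Tight Error Bounds for\\Approximate Gradient Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approximate gradient code gives each of $n$ workers at most $d$ out of $n$ data parts, and lets a master estimate the gradient when $s$ adversarially chosen workers fail to respond. For $s=o(n)$, Raviv, Tamo, Tandon, and Dimakis obtained squared error about $4s/d$ from Ramanujan graphs, and proved the lower bound $\floor{s/d}$. We close this gap: for every $d\ge2$ and $d\ll s\ll n$, the optimal squared error is $(1+o(1))s/(d-1)$. For an arbitrary number of stragglers we prove the lower bound $(1-6\sqrt{d/s})\,ns/(s+d(n-s))$. When $d\gg\sqrt n$ this bound is asymptotically attained for all $s\gg d$, and when $1\ll d\ll\sqrt n$ we show that it is not attained for some $s$. When $1\ll d\ll n$ and a fixed fraction of the workers straggle, we come within a factor of $2.9$ of it. We also give codes whose adversarial error is optimal up to a constant factor, and whose error under random stragglers has the optimal exponent.
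\end{abstract}

\section{Introduction}\label{section:intro}
In synchronous distributed learning, every iteration lasts as long as its slowest worker. Gradient coding~\cite{TLDK} removes this bottleneck by replication. The data is split into $n$ parts, each of $n$ workers stores at most $d$ of them, and each worker returns one linear combination of its partial gradients. The master then combines the responses that have arrived. Exact recovery in the presence of any $s$ \textit{stragglers} requires \textit{storage overhead} $d\ge s+1$, which is too costly in a large system.

Raviv, Tamo, Tandon, and Dimakis~\cite{RTTD} proposed to recover the gradient only approximately. The coefficients that the master obtains for the $n$ partial gradients should all equal one, and the error is their squared Euclidean distance from the all-ones vector. Let $E^*(n,d,s)$ be the least such error that can be guaranteed for every set of $s$ stragglers. The main theorem of~\cite{RTTD}, applied to Ramanujan graphs, and the lower bound in the same paper give
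\begin{equation}\label{equation:known}
\floor{\frac sd}\le E^*(n,d,s)\le \frac{4(d-1)}{d^2}\cdot\frac{ns}{n-s}.
\end{equation}
For large $d$ the two sides differ by a factor of about $4$ when $s/n$ is small, and by an unbounded factor as $s/n$ approaches one. In this paper we improve both sides, and make three contributions.

First, we determine the optimal error for a sublinear number of stragglers. For every $d\ge2$, constant or growing,
\[
E^*(n,d,s)=(1+o(1))\frac{s}{d-1}\qquad\text{when } s/d\to\infty\text{ and }s/n\to0 .
\]
For constant $d$ we obtain the finer formula $\floor{\frac{s-1}{d-1}}+o(s)$, which also gives the exact limit for each fixed $s$. It is attained by normalized biadjacency matrices of regular graphs, as in~\cite{RTTD}, but with a different decoder.

Second, we treat an arbitrary number of stragglers. Here the natural benchmark is
\begin{equation}\label{equation:Phi}
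\Phi(n,d,s)\triangleq\frac{ns}{s+d(n-s)} .
\end{equation}
We prove that $E^*\ge(1-6\sqrt{d/s})\Phi$ for all parameters. If $d/\sqrt n\to\infty$, then $E^*=(1+o(1))\Phi$ throughout the range $s/d\to\infty$. One may hope that this formula holds whenever $d\to\infty$, but we disprove it for $d=o(\sqrt n)$. For $s/n\to p\in(0,1)$ and growing $d=o(n)$, we replace the factor $4$ by a factor which is at most $2.9$, and which tends to one as $p\to0$. The exact constant for $s=\Omega(n)$ and $d=O(\sqrt n)$ remains open.

Third, we show that protection against an adversary need not hurt the typical case. For fixed $p$ we construct codes with error $O(n/d)$ for every set of $pn$ stragglers, and with expected error $np^{d-o(d)}$ when each worker straggles independently with probability $p$. The order of the first bound and the exponent of the second are optimal. This answers a question of Glasgow and Wootters~\cite{GW} in a strong form.

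Section~\ref{section:related} surveys earlier work, and Sections~\ref{section:framework} and~\ref{section:notions} contain the model and the tools. Codes for constant, growing, and large overhead appear in Sections~\ref{section:sparse}, \ref{section:lossless}, and~\ref{section:dense}, respectively. The lower bounds are proved in Section~\ref{section:lower}, and Section~\ref{section:optimal} combines everything into the main theorem.

\section{Related Work}\label{section:related}
Charles et al.~\cite{CPE} studied approximate gradient codes from fractional repetition and from sparse random matrices, with both fixed and least squares decoding. Finding lower bounds and optimal codes for a given sparsity is posed as an open problem in~\cite{CP}. Limits for random stragglers are given in~\cite{WLS}.

For adversarial stragglers, Kadhe et al.~\cite{KKR} showed that a symmetric block design, in which any two workers share $\lambda$ parts, has error exactly $n-d^2(n-s)/(d+\lambda(n-s-1))$. This is at most $\Phi$, but such designs exist only for special parameters with $d>\sqrt n$. Probabilistic relaxations of designs are studied in~\cite{SW,JZW}. Munim and Ramamoorthy~\cite{MR} give constructions and a lower bound for shorter messages, and review further refinements of the spectral bound. To our knowledge, the left side of~\eqref{equation:known} was the best lower bound for arbitrary codes and decoders, and its right side was the best asymptotic guarantee for $d=o(\sqrt n)$. Our lower bound shows that the codes of~\cite{KKR} are asymptotically optimal when $s\gg d$.

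Glasgow and Wootters~\cite{GW} asked for codes that do well under both random and adversarial stragglers. They merge the data into blocks and give two blocks to each worker. This yields expected error $np^{d-o(d)}$, but their adversarial bound is about $np/(2(1-p))$, which does not decrease with $d$. They also prove a lower bound of $np/(d(1-p))$ for decoders with fixed coefficients. Our lower bound has the same form for linear $s$, and applies to every decoder against an adversary.

\begin{remark}
Several of our ingredients are borrowed. Merging parts into blocks appears in~\cite{TLDK,GW}, and random coefficients appear in~\cite{TLDK}. The relation between generic rank and matchings is due to Edmonds~\cite{Edmonds}. The codes in Section~\ref{section:lossless} return the exact sum of most partial gradients, a guarantee that was studied in~\cite{SLK}. The graphs in Section~\ref{section:dense} are due to F\"uredi~\cite{Furedi}, and they are decoded by a rescaling of the decoder of~\cite{RTTD}. Our main lower bound deletes rows greedily, in the spirit of subset selection for matrices~\cite{AB}.
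\end{remark}

\section{Framework}\label{section:framework}
We follow the model of~\cite{RTTD}. Vectors are rows, $[n]\triangleq\{1,\ldots,n\}$, and $\1$ is the all-ones vector. A \textit{code with overhead $d$} is a matrix $\bB\in\bR^{n\times n}$ whose rows $\bb_1,\ldots,\bb_n$ have at most $d$ nonzero entries each. Worker $i$ \textit{holds} part $j$ if $b_{i,j}\ne0$. If the partial gradients are the rows of a matrix $\mathbf{G}$, then worker $i$ returns $\bb_i\mathbf{G}$. Given the set $\cK$ of non-stragglers, the master picks a vector $\ba$ that is supported on $\cK$, and outputs $\ba\bB\mathbf{G}$. The distance of this output from the gradient $\1\mathbf{G}$ is at most $\norm{\ba\bB-\1}$ times the spectral norm of $\mathbf{G}$.

\begin{definition}
For $\cK\subseteq[n]$ and $0\le s<n$ let
\[
e_\bB(\cK)\triangleq\min_{\supp(\ba)\subseteq\cK}\norm{\ba\bB-\1}^2,\qquad
E_\bB(s)\triangleq\max_{|\cK|=n-s}e_\bB(\cK),\qquad
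E^*(n,d,s)\triangleq\inf_\bB E_\bB(s),
\]
where the infimum is over all codes with overhead $d$.
\end{definition}

In the language of~\cite{RTTD}, a code has a decoder that satisfies the $\epsilon$-AC condition if and only if $\epsilon(s)^2\ge E_\bB(s)$ for all $s$.

Let $\cV_\cK$ be the span of the rows in $\cK$, and let $\bP_\cK$ be the orthogonal projection onto it. It is convenient to work with
\[
F(\cK)\triangleq n-e_\bB(\cK)=\norm{\1\bP_\cK}^2 ,
\]
which does not decrease when rows are added to $\cK$.

\begin{lemma}\label{lemma:certificate}
If $\by\cdot\bb_i=\1\cdot\bb_i$ for all $i\in\cK$, then $F(\cK)\le\norm{\by}^2$. In particular, $F(\cK)$ is at most the number of parts that are held by workers in $\cK$.
\end{lemma}
\begin{proof}
The assumption says that $\by\bP_\cK=\1\bP_\cK$. For the second claim, let $\by$ be the indicator vector of these parts.
\end{proof}

\section{Mathematical Notions}\label{section:notions}
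For a set $\cS$ of vertices in a graph, $\cN(\cS)$ is its set of neighbors. The \textit{girth} of a graph is the length of its shortest cycle. Its \textit{cycle rank} is the number of edges outside a spanning forest. The following lemma is standard (cf.~\cite[Sec.~4.6]{HLW}).

\begin{lemma}\label{lemma:graphs}
For all integers $d,g\ge2$ there is $\delta>0$ such that for all large $n$ there is a simple $d$-regular bipartite graph with $n$ vertices on each side and girth larger than $g$, in which every set $\cU$ of at most $\delta n$ vertices spans at most $(1+1/g)|\cU|$ edges.
\end{lemma}
\begin{proof}
For $d=2$ take a cycle. For $d\ge3$, match the $dn$ half-edges of one side to those of the other side uniformly at random. The probability that the result is simple and has girth larger than $g$ tends to a positive limit~\cite{MWW,Wormald}. If $|\cU|=u$, then $t$ specified half-edges of the first side are all matched into $\cU$ with probability at most $(u/n)^t$. Hence, the probability that some small set spans too many edges is at most
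\[
\sum_{1\le u\le\delta n}\binom{2n}{u}2^{du}\Big(\frac un\Big)^{(1+1/g)u}\le\sum_{1\le u\le\delta n}\Big(2^{d+1}e\,(u/n)^{1/g}\Big)^u .
\]
This tends to zero once $2^{d+1}e\,\delta^{1/g}\le1/2$.
\end{proof}

We use two further results. The first is needed only in Section~\ref{section:dense}, and the second only in Appendix~\ref{appendix:many}. Let $\varphi$ be Euler's function, and let $\psi(x;t,1)$ be the sum of the von Mangoldt function over the integers up to $x$ that are $1$ modulo $t$. Only prime powers contribute to this sum.

\begin{theorem}[A special case of {\cite[Thm.~9]{BFI}}]\label{theorem:BFI}
Uniformly for $Q\le x^{2/3}$, we have $\sum_{t\le Q}\big(\psi(x;t,1)-x/\varphi(t)\big)=O(x/\log x)$.
\end{theorem}

\begin{theorem}[\cite{KS,BK}]\label{theorem:KS}
Let $X$ be a Bernoulli variable with mean $\kappa\in(0,1/2)$, and let $\ell^*(\kappa)\triangleq\frac{\ln((1-\kappa)/\kappa)}{1-2\kappa}$. Then $\bE e^{\theta(X-\kappa)}\le e^{\theta^2/(4\ell^*(\kappa))}$ for all real $\theta$.
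\end{theorem}

\section{Approximate Gradient Coding from Locally Sparse Graphs}\label{section:sparse}
In this section $d\ge2$ is a constant, and $\bB$ is $1/d$ times the biadjacency matrix of a $d$-regular bipartite graph between workers and parts. Decoding amounts to giving weights to the workers, with weight zero on the stragglers, so that the weights around each part sum to about one. When nobody straggles, the constant weight $1/d$ does this exactly.

We first solve the problem on a forest. There, a deficit can be passed away from the stragglers, and the resulting correction can be faded out at a small cost.

\begin{lemma}\label{lemma:forest}
Consider an infinite $d$-regular bipartite forest of workers and parts, with $s\ge1$ stragglers in total and at least one in each component. For every integer $L\ge1$ there are weights $a_i\in[0,1]$ on the workers that vanish on the stragglers, equal $1/d$ at distance more than $2L$ from the stragglers, and satisfy
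\[
\sum_j\Delta_j^2\le\floor{\frac{s-1}{d-1}}+\frac{d^2s}{L},\qquad\text{where }\Delta_j\triangleq\sum_{i\in\cN(j)}a_i-1 .
\]
\end{lemma}
\begin{proof}
Root every component at a straggler, so that each part has a parent and $d-1$ children. Call a part \textit{clean} if none of its children straggles, and \textit{blocked} if all of them do. A root is not a child, and hence at most $\floor{\frac{s-1}{d-1}}$ parts are blocked.

Define $z_i\in[0,1]$ from the roots downwards. Stragglers get $0$. If a part has parent $i$ and $c\ge1$ non-straggling children, then each of these children gets $(1-z_i)/c$. The values around every non-blocked part thus sum to one.

Next, define the \textit{age} $t_i$ of a worker. A child of a clean part is older by one than the parent of that part, and all other workers have age $0$. In particular, stragglers have age $0$, and a worker of age $t$ is within distance $2t+2$ of a straggler. At most $(d-1)s$ workers have age $0$, so at most $d(d-1)^{2t+1}s$ parts have a parent of age $t$.

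Let $x_i\triangleq z_i-1/d$. The children of a clean part with parent $i$ have $x$-value $-x_i/(d-1)$, and hence $|x_i|\le(d-1)^{-t_i}$ for every worker $i$. Set
\[
a_i\triangleq\frac1d+\phi(t_i)x_i,\qquad\phi(t)\triangleq\max\{0,1-t/L\}.
\]
This is a convex combination of $1/d$ and $z_i$, which equals $z_i$ at age $0$ and $1/d$ from age $L$ on. It remains to bound the error. Let $j$ be a part whose parent $i$ has age $t$.
\begin{itemize}
\item If $j$ is blocked, then $|\Delta_j|=1-a_i\le1$.
\item If $j$ is clean, then $\Delta_j=(\phi(t)-\phi(t+1))x_i$. This vanishes for $t\ge L$, and is at most $(d-1)^{-t}/L$ in absolute value otherwise. These parts contribute at most $L\cdot d(d-1)s/L^2$ in total.
\item Otherwise $d\ge3$ and $\Delta_j=(\phi(t)-1)x_i$, so $|\Delta_j|\le t2^{-t}/L\le1/L$. There are at most $s$ such parts.
\end{itemize}
Adding the three contributions proves the claim.
\end{proof}

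\begin{theorem}\label{theorem:constant}
For every $d\ge2$ and $\epsilon>0$ there is $\delta>0$ such that for all large $n$, the normalized biadjacency matrix $\bB$ of some $d$-regular bipartite graph satisfies
\[
E_\bB(s)\le\floor{\frac{s-1}{d-1}}+\epsilon s\qquad\text{for all }1\le s\le\delta n .
\]
\end{theorem}
\begin{proof}
Choose integers $L\ge2d^2/\epsilon$ and $g\ge\max\{2,4d^{2L+4}/\epsilon\}$, and let $G$ be the graph from Lemma~\ref{lemma:graphs}. Given $s$ stragglers, let $H$ be the subgraph induced by the vertices within distance $2L+1$ of them. It has at most $d^{2L+2}s$ vertices, so for small enough $\delta$ the edge bound of Lemma~\ref{lemma:graphs} applies to each of its components. A component that has a cycle has $v>g$ vertices, and hence cycle rank at most $v/g+1\le2v/g$. Thus the cycle rank of $H$ is $\xi\le2d^{2L+2}s/g$.

Delete $\xi$ edges from $H$ to get a spanning forest, and attach new infinite branches to make it $d$-regular. Apply Lemma~\ref{lemma:forest}, keep the resulting weights on the workers of $H$, and give weight $1/d$ to all other workers of $G$. The decoding vector is $d$ times this weight vector.

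A part outside $H$ has all its neighbors outside $H$, so it has no error. Consider a part $j$ in $H$ that is not incident with a deleted edge. If $j$ has neighbors outside $H$, then it is at distance $2L+1$ from the stragglers. In the forest these neighbors are replaced by new workers at distance at least $2L+2$ from the stragglers, and their weight is also $1/d$. Hence $j$ has the same error in $G$ as in the forest. Each of the at most $\xi$ remaining parts has squared error at most $d^2$. The total error is at most $\floor{\frac{s-1}{d-1}}+d^2s/L+d^2\xi$, and each of the last two terms is at most $\epsilon s/2$.
\end{proof}

\begin{example}
As $s/n\to0$, the upper bound in~\eqref{equation:known} is about $0.889s$ for $d=3$, and about $0.265s$ for $d=14$. Theorem~\ref{theorem:constant} gives about $0.5s$ and $0.077s$, respectively. The change of decoder is essential. If the girth is at least six and the $d$ holders of one part straggle, then the error of the linear decoder of~\cite{RTTD} tends to $2-1/d$, whereas the above bound is $1+\epsilon d$.
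\end{example}

\section{Approximate Gradient Coding from Lossless Expanders}\label{section:lossless}
The constant $\delta$ in Theorem~\ref{theorem:constant} deteriorates with $d$, and so growing overhead calls for another idea. We merge parts into \textit{blocks} until there are fewer blocks than non-stragglers, and let the workers send generic combinations of block sums. The master can then solve exactly for all blocks outside an obstruction to Hall's condition, and expansion keeps that obstruction small. A block of several parts is a more valuable target for the adversary, so it is given proportionally more workers.

For a set $\cS$ of blocks, let $w(\cS)$ be the number of parts in them.

\begin{lemma}\label{lemma:expander}
For every integer $R\ge1$ and every $\eta\in(0,1)$ there is $D_0$ with the following property. For all integers $D_0\le D\le n$, and every partition of $[n]$ into blocks of size at most $R$, there is a bipartite graph between the blocks and $n$ workers such that
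\begin{itemize}
\item[A1.] Each block $u$ has at most $D|u|$ neighbors.
\item[A2.] The blocks adjacent to any one worker contain at most $\frac Dn\sum_u|u|^2+R^2$ parts.
\item[A3.] Every set $\cS$ of blocks with $|\cN(\cS)|<(1-\eta)n$ satisfies $|\cN(\cS)|\ge n\big(1-e^{-(1-\eta)Dw(\cS)/n}\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Give each block $u$ exactly $D|u|$ half-edges. If there are $n_r$ blocks of size $r$, give each worker $\lceil rDn_r/n\rceil$ slots of type $r$. Independently for each $r$, map the half-edges of the blocks of size $r$ to the slots of type $r$ by a uniformly random injection. Properties A1 and A2 always hold.

Let $C\triangleq\ln(1/\eta)/(1-\eta)$. It suffices to prove the inequality in A3 for all $\cS$ with $\mu\triangleq Dw(\cS)/n\le C+R$. Indeed, a larger set has a subset with $C\le\mu\le C+R$, and this subset then has at least $(1-\eta)n$ neighbors.

Fix such a set with $w(\cS)=m\ge1$, and expose its $Dm$ half-edges one by one. When $t$ workers have been hit, all slots of the other workers are still free, so the next half-edge hits a new worker with probability at least $1-t/n$. Therefore, $|\cN(\cS)|$ stochastically dominates the number $X$ of distinct values among $Dm$ independent uniform draws from $[n]$. We bound the probability that $X<\theta\triangleq n(1-e^{-(1-\eta)\mu})$.

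If $\mu\le4^{-1/\eta}$, we use $\theta\le(1-\eta)Dm$. At least $\eta Dm$ draws must repeat an earlier value, and each does so with conditional probability at most $\mu$. The probability is thus at most $2^{Dm}\mu^{\eta Dm}\le\mu^{\eta Dm/2}$. If $4^{-1/\eta}<\mu\le C+R$, then $\bE X-\theta\ge n(e^{-(1-\eta)\mu}-e^{-\mu})\ge c'Dm$ for some $c'=c'(R,\eta)>0$. The bounded differences inequality then gives the bound $e^{-2c'^2Dm}$.

In both cases the probability is at most $(2+1/\mu)^{-cDm}$, for some $c=c(R,\eta)>0$. At most $\binom nm\le(eD/\mu)^m$ sets have $w(\cS)=m$. For large $D$, the total failure probability is thus at most $\sum_{m\ge1}(eD\,2^{1-cD})^m<1$.
\end{proof}

\begin{construction}\label{construction:blocks}
Given a graph as in Lemma~\ref{lemma:expander}, choose a real number $c_{i,u}$ for every edge between a worker $i$ and a block $u$, and set $c_{i,u}=0$ for non-edges. Choose them so that every square submatrix of $(c_{i,u})$ whose rows and columns have a perfect matching in the graph is invertible. This excludes the zeros of finitely many nonzero polynomials, so almost every choice works. Let $b_{i,j}\triangleq c_{i,u}$, where $u$ is the block that contains part $j$.
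\end{construction}

Call two blocks \textit{linked} if they have a common neighbor. Connectivity of a set of blocks refers to this relation. Call a set $\cC$ of blocks \textit{deficient} if $|\cN(\cC)\cap\cK|<|\cC|$.

\begin{lemma}\label{lemma:Hall}
For every $\cK$ there is a set $\cS$ of \emph{lost} blocks such that $e_\bB(\cK)\le w(\cS)$, and every connected component of $\cS$ is deficient. In particular, $\cS$ is empty or deficient.
\end{lemma}
\begin{proof}
Let $\cS$ be an inclusion-minimal maximizer of $|\cS|-|\cN(\cS)\cap\cK|$. This quantity is additive over components, so by minimality it is positive on each component. Since $\cS$ is a maximizer, every set $\cS'$ of other blocks has at least $|\cS'|$ neighbors in $\cK\setminus\cN(\cS)$. By Hall's theorem, the blocks outside $\cS$ can be matched into $\cK\setminus\cN(\cS)$. The matched rows vanish on $\cS$, and form an invertible system on the other blocks. Hence $\cV_\cK$ contains the indicator vector of the parts outside the blocks of $\cS$.
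\end{proof}

Let $\Lambda(t)\triangleq n\ln\frac{n}{n-t}$.

\begin{lemma}\label{lemma:lost}
If there are at most $(1-\eta)n-s$ blocks and $(1-\eta)D>1/\eta$, then
\[
E_\bB(s)\le\frac{\Lambda(s)}{(1-\eta)D-1/\eta}.
\]
\end{lemma}
\begin{proof}
A deficient set $\cS$ has $|\cN(\cS)|<s+|\cS|\le(1-\eta)n$. By A3, and since $\Lambda'\le1/\eta$ on $[0,(1-\eta)n]$,
\[
(1-\eta)Dw(\cS)\le\Lambda(s+|\cS|)\le\Lambda(s)+w(\cS)/\eta .
\]
Now apply Lemma~\ref{lemma:Hall}.
\end{proof}

\subsection{Adversarial stragglers}
For $p\in[0,1)$ and $r=\floor{1/(1-p)}$, define
\[
\chi(p)\triangleq2r+1-r(r+1)(1-p).
\]
This function is continuous. It equals $1+2p$ for $p\le1/2$, and it equals $1/(1-p)$ whenever the latter is an integer. Notice that $x^2=(2r+1)x-r(r+1)$ for $x\in\{r,r+1\}$. Hence, a partition of $[n]$ into $(1-p)n$ blocks whose sizes differ by at most one has $\frac1n\sum_u|u|^2=\chi(p)$.

\begin{theorem}\label{theorem:growing}
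For every $p\in(0,1)$ and $\epsilon>0$ there is $d_0$ such that for all $d_0\le d\le n$ there is a code with overhead $d$ and
\[
E_\bB(s)\le(1+\epsilon)\,\chi(p)\,\frac nd\ln\frac{n}{n-s}\qquad\text{for all }0\le s\le pn .
\]
\end{theorem}
\begin{proof}
Let $0<\eta<(1-p)/2$, and partition $[n]$ into $n_b=\floor{(1-p-\eta)n}$ blocks whose sizes differ by at most one. For large $n$ the sizes are at most $R=\lceil4/(1-p)\rceil$. Use Construction~\ref{construction:blocks} with $D=\floor{(d-R^2)/\chi(1-n_b/n)}$, so that the overhead is at most $d$ by A2. If $\eta$ is small enough, and then $d_0$ is large enough, we have $(1-\eta)D-1/\eta\ge d/((1+\epsilon)\chi(p))$. The claim follows from Lemma~\ref{lemma:lost}.
\end{proof}

\subsection{Random stragglers}
Suppose that each worker straggles independently with probability $p$. A part with $t$ holders is unavailable with probability $p^t$, so by convexity every code with overhead $d$ has expected error at least $np^d$. Blocks of equal size attain this exponent.

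\begin{theorem}\label{theorem:random}
Fix $p\in(0,1)$ and an integer $r>1/(1-p)$, and let $d\to\infty$ with $d=o(n)$. There are codes with overhead $d$ that satisfy both
\[
E_\bB(s)\le(r+o(1))\frac nd\ln\frac n{n-s}\quad\text{for all }s\le pn,\qquad\text{and}\qquad\bE\,e_\bB(\cK)\le np^{\,d-o(d)} .
\]
\end{theorem}
\begin{proof}
Fix a small $\eta>0$ with $1/r+p+2\eta\le1$. Take $\floor{n/r}$ blocks, all of size $r$ except for one whose size is in $[r,2r)$. Use Construction~\ref{construction:blocks} with $R=2r$ and $D=\floor{(d-2R^2)/r}$. The overhead is at most $d$ by A2, and Lemma~\ref{lemma:lost} gives the first bound with $r/(1-\eta)$ in place of $r$.

More than $(p+\eta)n$ workers straggle with probability at most $e^{-2\eta^2n}\le p^d$. Otherwise, each lost block lies in a connected deficient set $\cC$ with $|\cN(\cC)|<(1-\eta)n$. If $|\cC|=l$, then A3 gives
\[
\nu_l\triangleq n\big(1-e^{-(1-\eta)Drl/n}\big)\le|\cN(\cC)|<(1-\eta)n .
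\]
For the values of $l$ that occur here, concavity implies that $\nu_l\ge cdl$ for some $c=c(\eta)>0$. Also, $\nu_l\ge\nu_1\ge(1-2\eta)d$ for large $d$, since $d=o(n)$.

Each block has at most $2d$ neighbors, and is linked to at most $2d^2$ blocks. A connected set can be described by a walk around a spanning tree, so a given block lies in at most $(2d^2)^{2l}$ connected sets of size $l$. Such a set is deficient only if all its neighbors straggle, except for some $l$ of them. This has probability at most $\binom{2dl}{l}p^{\nu_l-l}$. For large $d$, a given block is therefore lost with probability at most
\[
p^d+\sum_l\big(8ed^5/p\big)^lp^{\nu_l}\le p^d+\sum_lp^{(1-\eta)\nu_l}=O\big(p^{(1-3\eta)d}\big).
\]
In the last step we used $\nu_l\ge(1-2\eta)d$ for $l\le1/c$, and $\nu_l\ge cdl$ for the other terms. Summing over the blocks, and letting $\eta$ tend to zero slowly, completes the proof.
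\end{proof}

\section{Approximate Gradient Coding from F\"uredi Graphs}\label{section:dense}
When $d$ is much larger than $\sqrt n$, a spectral argument reaches the benchmark~\eqref{equation:Phi} for any number of stragglers. Block designs are too rare to cover all parameters, so we use the following graphs instead.

\begin{construction}[\cite{Furedi}]\label{construction:Furedi}
Let $q$ be a prime power, and let $\mathcal H$ be a subgroup of order $h$ of $\bF_q^*$. Index the rows and columns of $\bA$ by the $n'=(q^2-1)/h$ orbits of $\bF_q^2\setminus\{0\}$ under multiplication by $\mathcal H$. The entry of the orbits of $\bx$ and $\by$ is $1$ if $\bx\cdot\by\in\mathcal H$, and $0$ otherwise.
\end{construction}

\begin{lemma}\label{lemma:Furedi}
The matrix $\bA$ has overhead $q$, and $E_\bA(s)\le\Phi(n',q,s)$ for all $0\le s<n'$.
\end{lemma}
\begin{proof}
The matrix is symmetric, and each row has $q$ ones. Two distinct rows have $h$ common ones if their orbits are not proportional over $\bF_q$, and none otherwise. Thus $\bA\bA^\top=q\mathbf I+h\mathbf J-h\mathbf M$, where $\mathbf J$ is the all-ones matrix and $\mathbf M$ is block diagonal with all-ones blocks. Since $\mathbf M$ is positive semidefinite, $\norm{\bu\bA}^2\le q\norm{\bu}^2$ for every $\bu$ that is orthogonal to $\1$.

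Let $|\cK|=k=n'-s$. As in~\cite{RTTD}, write $\frac{n'}{k}\1_\cK=\1+\bu$, where $\1_\cK$ is the indicator vector of $\cK$. Then $\bu$ is orthogonal to $\1$, and $\norm{\bu}^2=n's/k$. The vector $\bv=\1+\bu\bA/q$ lies in $\cV_\cK$. Its second summand is orthogonal to $\1$, and has squared norm $\beta n'$ for some $\beta\le s/(qk)$. Hence
\[
e_\bA(\cK)\le\Big\lVert\frac{\bv}{1+\beta}-\1\Big\rVert_2^2=\frac{n'\beta}{1+\beta}\le\frac{n's}{s+qk}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:primes}
If $d^2/n\to\infty$ and $d/n\to0$, then there are $q$ and $h$ as above with $(1-o(1))d\le q\le d$ and $n\le n'\le(1+o(1))n$.
\end{lemma}
\begin{proof}
Fix $\epsilon\in(0,1/10)$, and let $t_0\triangleq\min\{n/d,d^2/n\}$, so that $t_0\le\sqrt d$ and $t_0\to\infty$. Let $I=((1+2\epsilon)t_0,(1+3\epsilon)t_0]$ if $t_0=n/d$, and let $I=((1-4\epsilon)t_0,(1-3\epsilon)t_0]$ otherwise. Eventually $\sum_{t\in I}1/\varphi(t)\ge\epsilon/2$, so Theorem~\ref{theorem:BFI} gives
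\[
\sum_{t\in I}\big(\psi(d;t,1)-\psi((1-\epsilon)d;t,1)\big)\ge\epsilon^2d/2-O(d/\log d)>0 .
\]
Hence some $t\in I$ divides $q-1$ for a prime power $q\in((1-\epsilon)d,d]$. In the first case take $h=(q-1)/t$, so that $n'=(q+1)t$. In the second case take $h=t$. Either way $n\le n'\le(1+O(\epsilon))n$, and we let $\epsilon$ tend to zero slowly.
\end{proof}

\section{Lower Bounds}\label{section:lower}
Throughout this section $\bB$ is an arbitrary code with overhead $d$. We begin with a refinement of the counting argument of~\cite{RTTD}, which matches Theorem~\ref{theorem:constant}.

\begin{lemma}\label{lemma:counting}
If $d\ge2$ and $1\le s<n$, then $E_\bB(s)\ge\floor{\frac{s-1}{d-1}}$.
\end{lemma}
\begin{proof}
We show that for every $m\ge1$ with $(d-1)m+1\le s$, there are $m$ parts whose holders all lie in a set $\cT$ of exactly $(d-1)m+1$ workers. If $\cT$ straggles, then each of these parts contributes one to the error. For $m=1$, some column has at most $d$ nonzero entries. Given $m$ such parts, the rows outside $\cT$ have at most $d(n-|\cT|)<d(n-m)$ nonzero entries, all in the other $n-m$ columns. Hence one of these columns has at most $d-1$ holders outside $\cT$. Add them to $\cT$, together with arbitrary workers if needed.
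\end{proof}

This argument charges one unit of error for each erased part. But $k$ workers span at most $k$ dimensions, and we show next that this raises the cost of an erased part to about $n/k$. Fix a real number $M>1$, and let $\gamma\triangleq1-1/M$.

\begin{lemma}\label{lemma:step}
If $|\cK|=k$ and $F\triangleq F(\cK)>0$, then one can delete $t$ workers from $\cK$, where $1\le t\le2Mdk/(\gamma F)$, to obtain a set $\cK'$ with
\[
F(\cK')\le F-\frac{\gamma^2F^2t}{dk^2}.
\]
\end{lemma}
\begin{proof}
Write $\bP=\bP_\cK$ and $\by=\1\bP$, and let $t_j$ be the number of holders of part $j$ in $\cK$. Then
\[
\sum_jy_j=\sum_jy_j^2=F,\qquad\sum_jP_{j,j}=\dim\cV_\cK\le k,\qquad\sum_jt_j\le dk .
\]
The coordinates of $\by$ that exceed $M$ sum to at most $F/M$, so those in $(0,M]$ sum to at least $\gamma F$. By averaging, some $j$ with $0<y_j\le M$ satisfies
\begin{equation}\label{equation:choice}
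2y_j\ge\gamma F\Big(\frac{P_{j,j}}{k}+\frac{t_j}{dk}\Big).
\end{equation}
Since $y_j\ne0$, we have $t_j\ge1$ and $P_{j,j}>0$. Let $t=t_j$, and delete the holders of part $j$. The upper bound on $t$ follows from~\eqref{equation:choice} and $y_j\le M$.

Let $\bv$ be the $j$'th row of $\bP$. It lies in $\cV_\cK$, and satisfies $\norm{\bv}^2=P_{j,j}$ and $\bv\cdot\1=y_j$. It is orthogonal to $\cV_{\cK'}$, since every $\bx\in\cV_{\cK'}$ has $\bv\cdot\bx=x_j=0$. Therefore $F\ge F(\cK')+y_j^2/P_{j,j}$. Finally, \eqref{equation:choice} and the inequality of arithmetic and geometric means give $y_j^2\ge\gamma^2F^2P_{j,j}t/(dk^2)$.
\end{proof}

Iterating this step shows that $1/F(\cK)-1/(d|\cK|)$ can be kept from decreasing, up to small losses, while $\cK$ shrinks.

\begin{lemma}\label{lemma:descent}
Let $1\le k\le|\cK_0|$, suppose that $f\triangleq n-E_\bB(n-k)$ is positive, and let $u\triangleq2Md/(\gamma f)$. Then
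\[
\frac1f\ge\frac1{F(\cK_0)}+\frac{\gamma^2}{d}\Big(\frac{1-2u}{k}-\frac1{|\cK_0|}\Big).
\]
\end{lemma}
\begin{proof}
Every set of at least $k$ workers has $F\ge f$, so the claim is trivial if $u\ge1/2$. Otherwise, start from $\cK_0$ and apply Lemma~\ref{lemma:step} for as long as the new set has at least $k$ elements. A step from $\cK$ to $\cK'$ deletes $t\le u|\cK|$ workers, and hence
\[
\frac1{F(\cK')}-\frac1{F(\cK)}\ge\frac{F(\cK)-F(\cK')}{F(\cK)^2}\ge\frac{\gamma^2t}{d|\cK|^2}\ge\frac{\gamma^2(1-u)}{d}\Big(\frac1{|\cK'|}-\frac1{|\cK|}\Big).
\]
The last set $\cK$ satisfies $F(\cK)\ge f$ and $(1-u)|\cK|<k$. Summing over the steps gives
\[
\frac1f-\frac1{F(\cK_0)}\ge\frac{\gamma^2(1-u)}{d}\Big(\frac{1-u}{k}-\frac1{|\cK_0|}\Big),
\]
which implies the claim.
\end{proof}

\begin{theorem}\label{theorem:lower}
For all $1\le s<n$, every code with overhead $d$ satisfies $E_\bB(s)\ge\big(1-6\sqrt{d/s}\big)\,\Phi(n,d,s)$.
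\end{theorem}
\begin{proof}
Write $E=E_\bB(s)$, $k=n-s$, and $f=n-E$. We may assume that $f>0$ and $s>36d$. Apply Lemma~\ref{lemma:descent} to $\cK_0=[n]$, use $F(\cK_0)\le n$, and multiply by $dknf$. This gives
\[
dkE\ge\gamma^2f(s-2un)=\gamma^2sf-4\gamma Mdn\ge s(n-E)-\frac{2sn}{M}-4Mdn .
\]
Hence $E\ge(1-2/M-4Md/s)\Phi$. For $M=\sqrt{s/(2d)}$ we have $2/M+4Md/s=4\sqrt{2d/s}<6\sqrt{d/s}$.
\end{proof}

For small overhead and very few non-stragglers, the adversary can do strictly better. The proof is given in Appendix~\ref{appendix:gap}, with no attempt to optimize the constant.

\begin{proposition}\label{proposition:gap}
If $d\to\infty$, $k/d\to\infty$, and $k/n\to0$, then eventually $E^*(n,d,n-k)\ge n-dk/1.0002$.
\end{proposition}

\section{The Optimal Error}\label{section:optimal}
We now combine the codes with the lower bounds. The first statement is uniform in $d$, and its code does not depend on the number of stragglers.

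\begin{theorem}\label{theorem:uniform}
For every $\epsilon>0$ there is $\delta>0$ such that for all $2\le d\le n$, some code $\bB$ with overhead $d$ satisfies
\[
\floor{\frac{s-1}{d-1}}\le E^*(n,d,s)\le E_\bB(s)\le(1+\epsilon)\frac{s}{d-1}\qquad\text{for all }1\le s\le\delta n .
\]
\end{theorem}
\begin{proof}
The first inequality is Lemma~\ref{lemma:counting}. Choose $p>0$ with $(1+p)\chi(p)/(1-p)\le1+\epsilon$, and apply Theorem~\ref{theorem:growing} with both of its parameters equal to $p$. Since $\Lambda(s)\le s/(1-p)$ for $s\le pn$, this handles all $d\ge d_0$. For each of the finitely many $d<d_0$, apply Theorem~\ref{theorem:constant} with $\epsilon/d_0$. This leaves out finitely many values of $n$, for which the statement is vacuous once $\delta$ is small.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $n\to\infty$, and let $d\ge2$ and $1\le s<n$ depend on $n$.
\begin{itemize}
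\item[B1.] If $d$ is constant and $s=o(n)$, then $E^*=\floor{\frac{s-1}{d-1}}+o(s)$.
\item[B2.] If $s/d\to\infty$ and $s=o(n)$, then $E^*=(1+o(1))\frac{s}{d-1}$.
\item[B3.] If $s/d\to\infty$ and $d/\sqrt n\to\infty$, then $E^*=(1+o(1))\Phi$.
\item[B4.] If $s/n\to p\in(0,1)$, $d\to\infty$, and $d=o(n)$, then $(1-o(1))\Phi\le E^*\le(\rho(p)+o(1))\Phi$, where
\[
\rho(p)\triangleq\min\Big\{2.9,\ \chi(p)\,\frac{1-p}{p}\ln\frac1{1-p}\Big\}.
\]
\item[B5.] If $d\to\infty$, $d=o(\sqrt n)$, and $s=n-\floor{10^{-4}n/d}$, then $\liminf E^*/\Phi>1$.
\end{itemize}
\end{theorem}
\begin{proof}
Part B1 follows from Theorem~\ref{theorem:constant} and Lemma~\ref{lemma:counting}, and part B2 follows from Theorem~\ref{theorem:uniform}. The lower bounds in B3 and B4 follow from Theorem~\ref{theorem:lower}.

For the upper bound in B3, pass to a subsequence on which $s/n$ converges. If the limit is zero, then $\Phi=(1+o(1))s/d$ and B2 applies. Otherwise, take $q$ and $n'$ from Lemma~\ref{lemma:primes}, and keep any $n$ rows and $n$ columns of $\bA$. Deleting columns does not increase the error, and the deleted rows act as additional stragglers. By Lemma~\ref{lemma:Furedi},
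\[
E^*\le\Phi(n',q,s+n'-n)=\frac{n'(s+o(n))}{s+o(n)+q(n-s)}=(1+o(1))\Phi(n,d,s).
\]

In B4 we have $\Phi=(1+o(1))\frac{p}{1-p}\cdot\frac nd$. Theorem~\ref{theorem:growing}, with a parameter slightly larger than $p$, gives the second term in the minimum. Maximizing over $p$ for each $r$ gives $(1-p)\chi(p)\le\frac{(2r+1)^2}{4r(r+1)}\le\frac98$. Hence, for $p\le0.9$ this term is at most $\frac98\cdot\frac{\ln10}{0.9}<2.9$. The case $p>0.9$ is treated in Appendix~\ref{appendix:many}.

In B5, let $k=n-s$. Then $dk=(10^{-4}+o(1))n$, and $\Phi=n-(1+o(1))dk/1.0001$. The claim follows from Proposition~\ref{proposition:gap}.
\end{proof}

\begin{example}
We have $\rho(p)=1+3p/2+O(p^2)$ as $p\to0$. Further, $\rho(0.1)\approx1.14$ and $\rho(0.5)=2\ln2\approx1.39$. For comparison, with large $d$ the two sides of~\eqref{equation:known} differ by factors of about $4.44$ and $8$ at these values of $p$.
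\end{example}

\subsection{A few remarks about the remaining range}
Theorem~\ref{theorem:main} does not determine the optimal constant when $s=\Omega(n)$ and $d=O(\sqrt n)$. Part B5 shows that $\Phi$ is not the answer throughout this range, but it concerns only $n-s=\Theta(n/d)$. We do not know whether $E^*/\Phi\to1$ for fixed $p=s/n$ and growing $d=o(\sqrt n)$.

The order of magnitude is nevertheless settled. Bipartite Ramanujan multigraphs exist for all sizes and all degrees $d\ge3$~\cite{MSS}, and the rescaling in the proof of Lemma~\ref{lemma:Furedi} turns their eigenvalue bound into $E^*\le4\Phi$. By Theorem~\ref{theorem:lower}, this is within a factor of $4+o(1)$ of the optimum whenever $s/d\to\infty$.

Finally, the graphs in Sections~\ref{section:sparse} and~\ref{section:lossless} are obtained by the probabilistic method. We also make no claim about the numerical conditioning of the generic coefficients in Construction~\ref{construction:blocks}.

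\appendices

\section{Codes for a Large Fraction of Stragglers}\label{appendix:many}
We prove the bound $2.9$ in part B4 of Theorem~\ref{theorem:main} for $\kappa\triangleq1-p\le0.1$. Let $D=\floor{d-d^{2/3}}$. Let each part draw $D$ workers independently and uniformly, and let $b_{i,j}$ be the number of times that part $j$ drew worker $i$. Each row sum has mean $D$ and variance at most $D$, so it exceeds $d$ with probability at most $d^{-1/3}$. With probability at least $1/2$, at most $2nd^{-1/3}$ rows are overloaded in this way.

Replace the overloaded rows by zero. Every set of $n-s$ workers then contains $k\triangleq n-s-\lceil2nd^{-1/3}\rceil$ unchanged rows, and $\kappa_n\triangleq k/n\to\kappa$. It thus suffices to bound the error of every set of $k$ rows of the original matrix.

Fix such a set $\cK$. The sums $X_j\triangleq\sum_{i\in\cK}b_{i,j}$ are independent binomial variables with parameters $D$ and $\kappa_n$. With $Z_j\triangleq(X_j-\kappa_nD)/\sqrt D$, the decoding vector $\1_\cK/(\kappa_nD)$ has error $\sum_jZ_j^2/(\kappa_n^2D)$.

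Let $\ell\triangleq\ln(1/\kappa)$ and $\tau\triangleq\ell\kappa(1-\kappa)$. Since $2\kappa\ell>-\ln(1-\kappa)$, we have $\ell<\ell^*(\kappa)$. Theorem~\ref{theorem:KS} gives $\Pr(|Z_j|\ge z)\le2e^{-\ell^*(\kappa_n)z^2}$, so the variables $e^{\ell Z_j^2}$ are uniformly integrable for large $n$. By the central limit theorem, $\bE e^{\ell Z_j^2}\to(1-2\tau)^{-1/2}$. There are at most $e^{(\kappa(1+\ell)+o(1))n}$ choices of $\cK$. By Markov's inequality and a union bound, with probability $1-o(1)$ all of them satisfy
\[
\ell\sum_jZ_j^2\le\Big(\kappa(1+\ell)-\tfrac12\ln(1-2\tau)+o(1)\Big)n .
\]
Dividing the resulting error by $\Phi=(1+o(1))\frac{1-\kappa}{\kappa}\cdot\frac nd$, we get
\[
\frac{E^*}{\Phi}\le\frac{1+1/\ell}{1-\kappa}+\frac{-\ln(1-2\tau)}{2\tau}+o(1).
\]
Both terms increase with $\kappa$ on $(0,0.1]$. At $\kappa=0.1$ they are less than $1.6$ and $1.3$, respectively.

\section{Proof of Proposition~\ref{proposition:gap}}\label{appendix:gap}
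The idea is to keep groups of workers that have a common part. With respect to a set of rows, call a column \textit{private} if exactly one of these rows is nonzero in it, and \textit{shared} if at least two are.

\begin{lemma}\label{lemma:stars}
Under the assumptions of Proposition~\ref{proposition:gap}, eventually every code with overhead $d$ has a set $\cK_0$ with $k\le|\cK_0|\le50k$ and $F(\cK_0)\le0.99d|\cK_0|$.
\end{lemma}
\begin{proof}
Assume otherwise. By Lemma~\ref{lemma:certificate},
\begin{equation}\label{equation:wide}
\text{every set $\cK$ with $k\le|\cK|\le50k$ holds more than $0.99d|\cK|$ parts.}
\end{equation}
Call a row \textit{flat} if some multiple of it has at least $0.9d$ entries in $[2/3,4/3]$. Rescale the flat rows accordingly, which does not change $F$, and call these entries \textit{typical}.

\emph{Step 1: fewer than $k$ rows are not flat.} Suppose that $\cK$ consists of $k$ rows that are not flat. Let $\by$ be $1$ on the shared columns, and $0$ on the unused ones. On the private columns of row $i$, let $\by$ be the orthogonal projection of the all-ones vector onto the restriction of $\bb_i$ to these columns. Then Lemma~\ref{lemma:certificate} applies to $\by$, and on the private columns of each row we have $\sum y_j^2=\sum(1-(1-y_j)^2)$.

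Hence $\norm{\by}^2$ is at most the total charge when each nonzero entry is charged $1/2$ in a shared column, and $1-(1-y_j)^2$ in a private column $j$. Every charge is at most $1$. It is at most $8/9$ unless the column is private and $|1-y_j|\le1/3$. A row that is not flat has fewer than $0.9d$ entries of the latter kind. Thus $F(\cK)\le(1-1/90)dk$, a contradiction.

\emph{Step 2: forming groups.} We choose disjoint groups of $g=\lceil d/2\rceil$ flat rows, until their union $\cK_1$ first has at least $2k$ rows. Each group has a \textit{center}. This is a column with at most $n/k$ nonzero entries, in which all rows of the group are typical and all other chosen rows are zero.

Suppose that fewer than $2k$ rows have been chosen. Let $\cZ$ consist of the columns that these rows use, and of the columns with more than $n/k$ nonzero entries. Then $|\cZ|\le3dk$. Fewer than $50k$ rows have at least $0.1d$ nonzero entries in $\cZ$, since $50k$ such rows would hold at most $48dk$ parts, contrary to~\eqref{equation:wide}. There are at most $4k/d$ centers so far, and at most $4n/d$ rows are nonzero in one of them. Hence, all but $o(n)$ rows are flat, vanish on all centers, and have at least $0.8d$ typical entries outside $\cZ$. By averaging, some column outside $\cZ$ is typical in $g$ of these rows. This gives the next group and its center.

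\emph{Step 3: a short vector.} Eventually $2k\le|\cK_1|\le3k$. From now on, private and shared refer to $\cK_1$. By~\eqref{equation:wide}, fewer than $0.02d|\cK_1|$ nonzero entries of these rows lie in shared columns. Discard the at most $|\cK_1|/20$ rows that have more than $0.4d$ such entries, and let $\cK$ be the rest. Each row $i\in\cK$ is typical on a set $\Pi_i$ of at least $d/2$ private columns, none of which is a center.

Let $\tau\triangleq d/16$, let $c(i)$ be the center of the group of row $i$, and let $\xi_i\triangleq\tau b_{i,c(i)}/\sum_{j\in\Pi_i}b_{i,j}$. Then $\tau/(2|\Pi_i|)\le\xi_i\le1/4$. Let $\by$ be $1+\tau$ on the centers, $1-\xi_i$ on $\Pi_i$, $1$ on the other columns that $\cK$ uses, and $0$ elsewhere. Then $\by\cdot\bb_i=\1\cdot\bb_i$ for every $i\in\cK$, and $\sum_{j\in\Pi_i}y_j^2\le|\Pi_i|-\tau/2$. There are $|\cK_1|/g\le4|\cK|/d$ centers, so by Lemma~\ref{lemma:certificate},
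\[
F(\cK)\le d|\cK|-\frac\tau2|\cK|+\frac{4|\cK|}{d}(1+\tau)^2=\Big(1-\frac1{64}+o(1)\Big)d|\cK| .
\]
Since $k\le|\cK|\le3k$, this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:gap}]
Given a code $\bB$, let $f=n-E_\bB(n-k)$. We may assume that $f>dk/2$. Apply Lemma~\ref{lemma:descent} to the set $\cK_0$ from Lemma~\ref{lemma:stars}, with $M=\sqrt k$. Then $\gamma\to1$ and $u\le4M/(\gamma k)\to0$, so uniformly in $\bB$,
\[
\frac1f\ge\frac1{0.99d|\cK_0|}+\frac{1-o(1)}{dk}-\frac1{d|\cK_0|}\ge\frac1{dk}\Big(1+\frac1{4950}-o(1)\Big).
\]
Eventually the right side exceeds $1.0002/(dk)$.
\end{proof}

\end{document}
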